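\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{myDef}{Definition}[section]
\newtheorem{myTheorem}[myDef]{Theorem}
\newtheorem{myLemma}[myDef]{Lemma}

\newcommand{\qed}{\hfill\rule{7pt}{7pt}}
\newenvironment{example}{\noindent{\bf Example}\hspace*{1em}}{\bigskip}
\newenvironment{proof}{\noindent{\bf Proof}\hspace*{1em}}{\qed\bigskip}
\newenvironment{proofof}[1]{\noindent{\bf Proof of #1:}\hspace*{1em}}{\qed\bigskip}

\newcommand{\diag}{\operatorname{diag}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\grad}[1]{\big\Vert\,|\nabla f|\,\big\Vert_{#1}}

\begin{document}

\title{\textbf{Poincar\'{e} type inequalities on the discrete cube without Khintchine inequalities}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short elementary proof of the theorem of Ben Efraim and Lust-Piquard which bounds $f-\mathbb{E}f$ and $\Delta^{\alpha}f$, $0<\alpha\leq\frac12$, by $|\nabla f|$ in symmetric function spaces on $\{-1,1\}^{n}$. The non commutative Khintchine inequalities are replaced by sorting the vertices of the cube and applying the Cauchy--Schwarz inequality in a Hamming ball. For $q$-concave spaces the argument needs no 2-convexity, and it gives the constant $6\sqrt{q}$ in place of $Cq$.
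\end{abstract}

\section{\textbf{Introduction and some notation}}

Let $\Omega_{n}=\{-1,1\}^{n}$, with expectation $\mathbb{E}$ for the uniform probability. We reprove (theorem \ref{main}) the main result of Ben Efraim and Lust-Piquard \cite[theorem 1.1]{BELP}, for all the spaces considered there and with constants which are at least as good.

Their proof adapts the gaussian rotation of Maurey and Pisier \cite{P} to the algebra of Pauli matrices, following \cite{LP}. Its hard step is the non commutative Khintchine inequality, which is needed in symmetric spaces \cite{LPX} and, with constant $C\sqrt q$, in Schatten classes.

Several particular cases now have other proofs. Commutative proofs of the $L^{1}$ Poincar\'e inequality are in \cite{ILHV}, and its best constant is found in \cite{HW}. The $L^{q}$ Poincar\'e inequality with constant $C\sqrt q$ follows from entropy methods \cite{BBLM,GJXZ}. The semigroup formula of Ivanisvili, van Handel and Volberg \cite{IHV} gives inequality (\ref{mainineq}) below in the 2-concave case. The Bellman function of \cite{DIPV} gives, by duality, a bound for $\Delta^{1/2}f$ in $L^{p}$, $1<p\leq2$. We know of no other proof of the whole theorem.

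From \cite{LP,BELP} we keep the rotation, and the way the theorem is deduced from it by integration. Written in the basis of point masses, the rotation needs no operator algebra, and everything depends on the singular values of one matrix $G$, whose entries are the increments of $f$ along the edges. Our contribution is a direct estimate of this matrix (lemma \ref{commutator}). Sort the vertices by decreasing $|\nabla f|$. Erasing the first $m$ rows of a matrix shifts its singular values by at most $m$ places, so it is enough to bound the trace of a power of what remains. This trace is a sum over closed walks. Started at its first vertex $p$ in the ordering, a closed walk stays in a small Hamming ball, on which it only meets gradients of length at most $|\nabla f|(p)$. There Cauchy--Schwarz is enough.

These ingredients have precedents. Tail sums of rearrangements are related to concavity and to Khintchine inequalities by Cadilhac \cite{C}. Trace expansions are used for Khintchine inequalities by Buchholz \cite{Bu}, and sorting rows by their size is used for random matrices in \cite{LHY}. Lemma \ref{ball} is a weighted form of the known bound on the largest eigenvalue of a Hamming ball, see e.g. \cite{BLL}.

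\medskip

We use the notation of \cite{BELP}. Points of $\Omega_n$ are multiplied coordinatewise, $e_{j}$ is the point whose only negative coordinate is the $j^{th}$ one, and $x\sim y$ means that $y=xe_{j}$ for some $j$. The Hamming distance is denoted by $\dist$. For $f:\Omega_n\rightarrow\mathbb{C}$,
\[
\partial_{j}f(x)=f(x)-f(xe_{j}),\qquad |\nabla f|=\Big(\sum_{j=1}^{n}|\partial_{j}f|^{2}\Big)^{\frac12},\qquad \Delta=\sum_{j=1}^n\partial_j^2=4N .
\]
The Walsh functions $\omega_{A}(x)=\prod_{j\in A}x_{j}$ satisfy $N\omega_{A}=|A|\omega_{A}$. For real $\theta$, the operator $\cos^{N}\theta$ multiplies $\omega_{A}$ by $\cos^{|A|}\theta$. It is the identity at $\theta=0$, and it is $\mathbb{E}$ at $\theta=\frac\pi2$.

A \emph{symmetric function space} $E$ is a Banach lattice of complex functions on $\Omega_{n}$ whose norm is invariant under all permutations of $\Omega_n$. It is \emph{$q$-concave with constant 1} if, for all finite families $(g_l)$,
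\[
\Big(\sum_{l}\Vert g_{l}\Vert_{E}^{q}\Big)^{\frac1q}\leq\Big\Vert\Big(\sum_{l}|g_{l}|^{q}\Big)^{\frac1q}\Big\Vert_{E}.
\]
It is then $r$-concave with constant 1 for every $r\geq q$ \cite[proposition 1.d.5]{LT}. Matrices are indexed by $\Omega_{n}\times\Omega_n$, and $d=2^{n}$. If $M$ has singular values $s_{1}(M)\geq\dots\geq s_{d}(M)$, then $\Vert M\Vert_{C_{E}}$ is the norm in $E$ of this sequence, placed on $\Omega_n$ in any order.

\begin{myTheorem}
\label{main} Let $E$ be a symmetric function space on $\Omega_{n}$. Put

(i) $K_{E}=1$ if $E$ is 2-concave with constant 1,

(ii) $K_{E}=6\sqrt{q}$ if $E$ is $q$-concave with constant 1, where $2\leq q<\infty$.

\noindent In either case, for all $f:\Omega_{n}\rightarrow\mathbb{C}$ and $\varphi\in L^{1}([0,\frac{\pi}{2}])$,
\begin{equation}
\Big\Vert\int_{0}^{\frac{\pi}{2}}\varphi(\theta)\frac{d}{d\theta}\cos^{N}\theta(f)\,d\theta\Big\Vert_{E}\leq\frac12K_{E}\grad{E}\int_{0}^{\frac{\pi}{2}}|\varphi(\theta)|\,d\theta . \label{mainineq}
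\end{equation}
Furthermore:
\begin{enumerate}
\item $\Vert f-\mathbb{E}f\Vert_{E}\leq\frac{\pi}{4}K_{E}\grad{E}$.

\item $\Vert f-\cos^{N}\theta_{0}(f)\Vert_{E}\leq\frac12\theta_{0}K_{E}\grad{E}$ for $0\leq\theta_{0}<\frac{\pi}{2}$.

\item $\Vert\Delta^{\alpha}f\Vert_{E}\leq K_{\alpha}K_{E}\grad{E}$ for $0<\alpha<\frac12$, where
\[
K_{\alpha}=\frac{1}{\Gamma(1-\alpha)}\int_{0}^{\frac\pi2}(-\log\cos\theta)^{-\alpha}d\theta<\infty .
\]

\item If $C_{E}$ is UMD, then $\Vert\Delta^{\frac12}f\Vert_{E}\leq H_{E}K_{E}\grad{E}$. The constant $H_E$ is finite, and is defined as follows: $\sqrt{2\pi}H_{E}$ is the norm on $L^{2}(\mathbb{R}/2\pi\mathbb{Z},C_{E})$ of the operator
\[
L\Phi(t)=p.v.\int_{-\frac\pi2}^{\frac\pi2}\psi(\theta)\Phi(t-\theta)\,d\theta,\qquad \psi(\theta)=\operatorname{sgn}\theta\,(-\log\cos\theta)^{-\frac12}.
\]
\end{enumerate}
\end{myTheorem}

In \cite{BELP}, case (ii) also assumes 2-convexity, and the constant is $Cq$, or $C\sqrt q$ when $E=L^{q}$. Both statements are contained in the one above.

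\bigskip

\begin{example}
For $E=L^{q}(\Omega_n)$ we get $K_{E}=1$ if $1\leq q\leq2$ and $K_{E}=6\sqrt q$ if $2<q<\infty$. The order $\sqrt q$ cannot be lowered, as is seen from $f(x)=n^{-\frac12}\sum_{j}x_{j}$ and the central limit theorem.
\end{example}

\paragraph*{Organization of the paper} Section 2 describes the rotation and the erasing of rows. The theorem is proved in section 3. The Appendix, which is not used in that proof, shows that (\ref{mainineq}) and assertions 1--3 can also be obtained with no matrices at all.

\section{\textbf{Preliminaries}}

We use three textbook facts, see \cite[chapters II--IV]{Bh}.
\begin{enumerate}
\item[(a)] $\Vert\cdot\Vert_{C_{E}}$ is a unitarily invariant norm.
\item[(b)] If $M-M'$ has rank at most $m$, then $s_{l+m}(M)\leq s_{l}(M')$ for $1\le l\le d-m$.
\item[(c)] Let $a,b\in\mathbb{R}^{d}$ be non increasing, with the same sum, and let $\sum_{l>m}a_{l}\leq\sum_{l>m}b_{l}$ for all $m$. Then $b$ is a convex combination of permutations of $a$.
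\end{enumerate}
Let $\diag M$ be the function $x\mapsto M(x,x)$. The diagonal part of $M$ is the average of $DMD$ over the diagonal matrices $D$ with diagonal entries $\pm1$. So (a) gives
\begin{equation}
\Vert\diag M\Vert_{E}\leq\Vert M\Vert_{C_{E}}. \label{diag}
\end{equation}

\subsection{\textbf{The rotation}}

Let $X$ be the adjacency matrix of the cube, and let $U_{\theta}=e^{i\theta X/2}$, a group of unitary matrices. Given $f$, put
\[
G(x,y)=\begin{cases}f(y)-f(x)&\text{if }x\sim y,\\ 0&\text{otherwise.}\end{cases}
\]
This matrix is antisymmetric, and its row $x$ has euclidean norm $|\nabla f|(x)$. The next lemma is the factorization formula of \cite{LP}, differentiated and written in our basis.

\begin{myLemma}
\label{rotation} For every real $\theta$,
\[
\frac{d}{d\theta}\cos^{N}\theta(f)=\frac i2\diag(U_{\theta}GU_{\theta}^{\ast}).
\]
\end{myLemma}

\begin{proof}
$X$ is the sum of the commuting involutions $\sigma_{j}$ which flip the $j^{th}$ coordinate. Hence $U_{\theta}=\prod_{j}(\cos\frac\theta2\,Id+i\sin\frac\theta2\,\sigma_{j})$ and
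\[
|U_{\theta}(x,y)|^{2}=\prod_{j=1}^{n}\frac{1+x_{j}y_{j}\cos\theta}{2}.
\]
Testing on $\omega_{A}$ shows that this is the kernel of $\cos^{N}\theta$. Thus $\cos^{N}\theta(f)=\diag(U_{\theta}FU_{\theta}^{\ast})$, where $F$ is the diagonal matrix with entries $f(x)$. Differentiate, and note that $XF-FX=G$.
\end{proof}

\subsection{\textbf{Erasing rows}}

Given an enumeration $p_{1},\dots,p_{d}$ of $\Omega_{n}$, we write $M_{m}$ for the matrix obtained from $M$ by replacing the rows $p_{1},\dots,p_{m}$ by zeros.

\begin{myLemma}
\label{erase} Let $E$ be $r$-concave with constant 1, and let $v(p_{1})\geq\dots\geq v(p_{d})\geq0$. If
\[
\Tr(M_{m}M_{m}^{\ast})^{\frac r2}\leq\sum_{l>m}v(p_{l})^{r},\qquad0\leq m<d,
\]
then $\Vert M\Vert_{C_{E}}\leq\Vert v\Vert_{E}$.
\end{myLemma}

\begin{proof}
Put $u(p_{l})=s_{l}(M)$. By (b), for $0\le m<d$,
\[
\sum_{l>m}u(p_{l})^{r}\leq\sum_{l}s_{l}(M_{m})^{r}\leq\sum_{l>m}v(p_{l})^{r}.
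\]
Increase $u(p_{1})$ until the two ends are equal for $m=0$. The sums with $m\geq1$ are unchanged, and $\Vert M\Vert_{C_{E}}\leq\Vert u\Vert_{E}$. By (c), $v^{r}$ is a convex combination $\sum_{\pi}\lambda_{\pi}(u\circ\pi)^{r}$ over permutations $\pi$. By $r$-concavity and symmetry,
\[
\Vert v\Vert_{E}^{r}\geq\sum_{\pi}\lambda_{\pi}\Vert u\circ\pi\Vert_{E}^{r}=\Vert u\Vert_{E}^{r}.
\]
\end{proof}

\section{\textbf{Proof of the main theorem}}

The geometry of the cube enters the estimate of $G$ through the following lemma.

\begin{myLemma}
\label{ball} Let $p\in\Omega_n$, and let $B$ be a symmetric matrix with non negative entries, whose rows have euclidean norm at most $b$. Assume that $B(y,z)\neq0$ only if $y\sim z$ and both points are within distance $k$ of $p$. Then the operator norm of $B$ is at most $2b\sqrt{k}$.
\end{myLemma}

\begin{proof}
Write $y\rightarrow z$ if $y\sim z$ and $\dist(p,y)<\dist(p,z)\leq k$. Every edge of the ball gets exactly one orientation, and each $z$ receives at most $k$ arrows. For a real unit vector $w$,
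\begin{align*}
|\langle Bw,w\rangle|&=2\Big|\sum_{y\rightarrow z}B(y,z)w(y)w(z)\Big|\\
&\leq2\Big(\sum_{y\rightarrow z}B(y,z)^{2}w(y)^{2}\Big)^{\frac12}\Big(\sum_{y\rightarrow z}w(z)^{2}\Big)^{\frac12}\leq2b\sqrt k .
\end{align*}
\end{proof}

\begin{myLemma}
\label{commutator} For $E$ and $K_{E}$ as in theorem \ref{main}, $\Vert G\Vert_{C_{E}}\leq K_{E}\grad{E}$.
\end{myLemma}

\begin{proof}
Let $h=|\nabla f|$, and enumerate $\Omega_{n}$ so that $h(p_{1})\geq\dots\geq h(p_{d})$.

\paragraph*{Case (i):} We have $\Tr G_{m}G_{m}^{\ast}=\sum_{l>m}h(p_{l})^{2}$, so lemma \ref{erase} applies with $r=2$ and $v=h$.

\paragraph*{Case (ii):} Let $k=\lceil q/2\rceil$ and $r=2k$. Then $k\leq q\leq r$, and $E$ is $r$-concave with constant 1. Let $T$ be the upper triangular part of $G$ for our enumeration. Since $G=T-T^{t}$, we have $\Vert G\Vert_{C_{E}}\leq2\Vert T\Vert_{C_{E}}$.

Give a closed walk $y_{0}\sim y_{1}\sim\dots\sim y_{r}=y_{0}$ the weight $\prod_{t=1}^{r}|G(y_{t-1},y_{t})|$, which is invariant under cyclic shifts. As $T$ is triangular, both the rows and the columns $p_{1},\dots,p_{m}$ of $T_{m}$ vanish. Expanding the trace, we see that $\Tr(T_{m}T_{m}^{\ast})^{k}$ is at most the total weight of the closed walks of length $r$ in $\{p_{l}:l>m\}$.

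Each of these walks is one of the at most $r$ cyclic shifts of a closed walk which starts at its vertex $p_{l}$ of least index. Being closed and of length $2k$, the latter walk stays in
\[
V_{l}=\{p_{l'}:\ l'\geq l,\ \dist(p_{l},p_{l'})\leq k\}.
\]
Let $B_{l}(y,z)=|G(y,z)|$ on $V_{l}\times V_{l}$, and $B_{l}(y,z)=0$ elsewhere. The closed walks of length $r$ in $V_{l}$ starting at $p_{l}$ have total weight $(B_{l}^{r})(p_{l},p_{l})$. Since $h\leq h(p_{l})$ on $V_{l}$, lemma \ref{ball} applies to $B_{l}$ with $b=h(p_{l})$. Therefore
\[
\Tr(T_{m}T_{m}^{\ast})^{k}\leq r\sum_{l>m}\big(2\sqrt k\,h(p_{l})\big)^{r}\leq\sum_{l>m}\big(\sqrt{8k}\,h(p_{l})\big)^{r},
\]
where we used $r=2k\leq2^{k}$. By lemma \ref{erase},
\[
\Vert G\Vert_{C_{E}}\leq2\sqrt{8k}\,\Vert h\Vert_{E}\leq6\sqrt q\,\Vert h\Vert_{E}.
\]
\end{proof}

\begin{proofof}{Theorem \ref{main}}
Put $f_{\theta}=\cos^{N}\theta(f)$, and let $f_\theta'$ be its derivative in $\theta$. By lemma \ref{rotation}, (\ref{diag}), (a) and lemma \ref{commutator},
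\begin{equation}
\Vert f_{\theta}'\Vert_{E}\leq\frac12\Vert G\Vert_{C_{E}}\leq\frac12K_{E}\grad{E}. \label{pointwise}
\end{equation}
Integrating against $|\varphi|$ gives (\ref{mainineq}).

\paragraph*{Assertions 1 and 2:} Take $\varphi=1_{[0,\theta_{0}]}$, with $\theta_{0}=\frac\pi2$ for assertion 1.

\paragraph*{Assertion 3:} For $0<\alpha<1$,
\begin{equation}
-\int_{0}^{\frac\pi2}(-\log\cos\theta)^{-\alpha}f_{\theta}'\,d\theta=\Gamma(1-\alpha)N^{\alpha}f. \label{gamma}
\end{equation}
Indeed, for $f=\omega_{A}$ with $|A|=\lambda\geq1$, the substitution $\cos\theta=e^{-t}$ turns this into $\int_{0}^{\infty}t^{-\alpha}\lambda e^{-\lambda t}dt=\Gamma(1-\alpha)\lambda^{\alpha}$, and both sides vanish on constants. If $\alpha<\frac12$, the function $\varphi=(-\log\cos\theta)^{-\alpha}$ is integrable, because $-\log\cos\theta\geq\theta^{2}/2$. Apply (\ref{mainineq}), with $\Delta^{\alpha}=4^{\alpha}N^{\alpha}$ and $4^{\alpha}\leq2$.

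\paragraph*{Assertion 4:} Extend $\psi$ by zero to $[-\pi,\pi]$. Near $0$, both $\psi(\theta)$ and $\frac{1}{\sqrt2}\cot\frac\theta2$ equal $\frac{\sqrt2}{\theta}+O(\theta)$, so their difference is bounded on $[-\pi,\pi]$. Convolution with $p.v.\cot\frac\theta2$ is bounded on $L^{2}(\mathbb{R}/2\pi\mathbb{Z},Y)$ for every UMD space $Y$ \cite{B}. Hence $H_{E}<\infty$.

We test $L$ on one function, which is the simplest instance of transference. Let $\Phi(\theta)=U_{\theta}GU_{\theta}^{\ast}$. It is smooth, and $2\pi$-periodic since $U_{2\pi}=\pm Id$. By the group law,
\[
L\Phi(t)=U_{t}SU_{t}^{\ast},\qquad S=\int_{0}^{\frac\pi2}\psi(\theta)\big(\Phi(-\theta)-\Phi(\theta)\big)\,d\theta .
\]
So $\Phi$ and $L\Phi$ have constant norm in $C_{E}$, and the definition of $H_E$ gives $\Vert S\Vert_{C_{E}}\leq\sqrt{2\pi}H_{E}\Vert G\Vert_{C_{E}}$. By lemma \ref{rotation}, $\diag\Phi(\theta)=-2if_{\theta}'$, which is odd in $\theta$. Hence, by (\ref{gamma}) with $\alpha=\frac12$,
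\[
\diag S=4i\int_{0}^{\frac\pi2}\psi(\theta)f_{\theta}'\,d\theta=-2i\sqrt\pi\,\Delta^{\frac12}f .
\]
Now (\ref{diag}) and lemma \ref{commutator} give
\[
\Vert\Delta^{\frac12}f\Vert_{E}\leq\frac{1}{2\sqrt\pi}\Vert S\Vert_{C_E}\leq\frac{1}{\sqrt2}H_{E}K_{E}\grad{E},
\]
which is slightly better than assertion 4.
\end{proofof}

\appendix

\section{\textbf{A refinement of (\ref{mainineq}) without matrices}}

Matrices cannot be removed from assertion 4, since they occur in the definition of $H_{E}$. The rest of the theorem depends only on the bound for $\Vert f_\theta'\Vert_E$ in (\ref{pointwise}), which also has a short scalar proof.

We start from the formula of \cite{IHV}. Its biased random variables are subgaussian, uniformly in $\theta$, on one side only. The point is that one side is enough, because the formula can be rewritten with the one-sided gradient of Talagrand \cite{T}. One-sided moment inequalities in $L^q$ were obtained by another method in \cite{BBLM}. We write $t_{+}=\max(t,0)$.

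\begin{myTheorem}
Let $E$ be a Banach lattice of functions on $\Omega_{n}$, whose norm is only assumed to be invariant under the translations $g\mapsto g(\cdot\,y)$. Let $E$ be $q$-concave with constant 1, $2\leq q<\infty$, and let $0<\theta<\frac\pi2$. Then, for real $f$,
\begin{equation}
\Vert(-f_{\theta}')_{+}\Vert_{E}\leq\sqrt{\frac qe}\;\Big\Vert\Big(\sum_{j=1}^{n}(\partial_{j}f)_{+}^{2}\Big)^{\frac12}\Big\Vert_{E}. \label{onesided}
\end{equation}
For complex $f$, we have $\Vert f_{\theta}'\Vert_{E}\leq\frac12K_{E}\grad{E}$, with $K_{E}$ as in theorem \ref{main}.
\end{myTheorem}

\begin{proof}
Let $\xi_{1},\dots,\xi_{n}$ be independent signs with mean $\cos\theta$. The variables $\delta_{j}=(\xi_{j}-\cos\theta)/\sin\theta$ are centered and orthonormal. Put $R_{j}g(x)=\mathbb{E}_{\xi}[\delta_{j}\,g(x\xi)]$. Then $R_{j}\omega_{A}=\sin\theta\cos^{|A|-1}\theta\;\omega_{A}$ if $j\in A$, and $R_j\omega_A=0$ otherwise. Therefore
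\[
-f_{\theta}'=\sum_{j}R_{j}f,\qquad R_{j}=\frac12R_{j}\partial_{j}.
\]
If $q=2$, translation invariance and 2-concavity give case (i), as in \cite{IHV}:
\[
\Vert f_{\theta}'\Vert_{E}\leq\frac12\mathbb{E}_{\xi}\Big\Vert\sum_{j}\delta_{j}\partial_{j}f\Big\Vert_{E}\leq\frac12\Big\Vert\Big(\mathbb{E}_{\xi}\Big|\sum_{j}\delta_{j}\partial_{j}f\Big|^{2}\Big)^{\frac12}\Big\Vert_{E}=\frac12\grad{E}.
\]

Now let $f$ be real and $a_{j}=(\partial_{j}f)_{+}$. Since $\partial_{j}f$ is odd in $x_{j}$, we have $\partial_{j}a_{j}=\partial_{j}f$, hence $R_{j}f=R_{j}a_{j}$. Thus $-f_{\theta}'(x)=\mathbb{E}_{\xi}Z(x\xi)$, where $Z=\sum_{j}\delta_{j}a_{j}$. By translation invariance and $q$-concavity,
\[
\Vert(-f_{\theta}')_{+}\Vert_{E}\leq\mathbb{E}_{\xi}\Vert Z_{+}\Vert_{E}\leq\big\Vert(\mathbb{E}_{\xi}Z_{+}^{q})^{\frac1q}\big\Vert_{E}.
\]
The second derivative of $\lambda\mapsto\log\mathbb{E}_{\xi}e^{\lambda\delta_{j}}$ is $(1-\mu^{2})/\sin^{2}\theta$, where $\mu$ is the mean of $\xi_{j}$ under the probability tilted by $e^{\lambda\delta_{j}}$. For $\lambda\geq0$ we have $\mu\geq\cos\theta>0$, so this derivative is at most 1, and $\mathbb{E}_{\xi}e^{\lambda\delta_{j}}\leq e^{\lambda^{2}/2}$. Fix a point of the cube where $a=(\sum_{j}a_{j}^{2})^{\frac12}$ is not zero. Since the $a_{j}$ are non negative, for $\lambda>0$,
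\[
\mathbb{E}_{\xi}Z_{+}^{q}\leq\Big(\frac{q}{e\lambda}\Big)^{q}\,\mathbb{E}_{\xi}e^{\lambda Z}\leq\Big(\frac{q}{e\lambda}\Big)^{q}e^{\lambda^{2}a^{2}/2}.
\]
The choice $\lambda=\sqrt q/a$ proves (\ref{onesided}). Applying (\ref{onesided}) to $\pm\operatorname{Re}f$ and $\pm\operatorname{Im}f$ gives case (ii), since $4/\sqrt e<3$.
\end{proof}

\end{document}
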